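\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Optimal $(r,\delta)$-LRCs with Super-Linearly Many Repair Groups and Large Minimum Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal $(r,\delta)$-LRCs obtained from polynomials and algebraic curves typically have $m$ repair groups of size $s=r+\delta-1$ and minimum distance $Ds$, where $m\le q+1$. To our knowledge, no construction with $D\ge3$ has had more than $O(q)$ groups. We remove this barrier in three ways. First, we give explicit optimal codes with $q^{2-\varepsilon}$ groups for arbitrarily large $D$, whose locality $r$ depends only on $\varepsilon$. For example, $r=8$ gives $q^{4/3}$ groups whenever $q$ is an odd cube and $7D\le\delta\le q^{1/3}-7$. Second, for even $q$ and every fixed $E$, we obtain optimal codes of length $q^{E+1}$ and distance $\Omega(\delta q/\log q)$, with $\delta\sim q$. The distance of such codes is at most $\delta q$, so this determines the trade-off between length and relative distance in that regime up to a logarithmic factor. Third, for every $D$, we obtain any polynomial length over all sufficiently large finite fields, including prime fields, provided $r$ and $\delta$ are large enough. In all three results $\delta$ grows at least linearly with $D$.
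\end{abstract}

\section{Introduction}

Locally repairable codes (LRCs) \cite{GHSY} allow a lost symbol to be rebuilt from a few others. We use the version of Prakash \textit{et al.} \cite{PKLK}, which tolerates several local erasures. Let $r\ge1$ and $\delta\ge2$, and throughout put
\[
s:=r+\delta-1.
\]
A linear $[n,k,d]_q$ code $\mathcal C$ is an \emph{$(r,\delta)$-LRC} if every coordinate lies in a set $R$, called a \emph{repair group}, with $|R|\le s$ and $d(\mathcal C|_R)\ge\delta$. Such a code satisfies the Singleton-type bound
\begin{equation}\label{eq:singleton}
d\le n-k+1-(\lceil k/r\rceil-1)(\delta-1),
\end{equation}
and is \emph{optimal} if equality holds. A central question is how long an optimal code over $\F_q$ can be. We study it for codes with $m$ disjoint repair groups of size $s$ and parameters
\begin{equation}\label{eq:par}
[\,ms,\ (m-D)r+1,\ Ds\,]_q,\qquad m>D.
\end{equation}
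These parameters give equality in \eqref{eq:singleton}. The relative distance is $D/m$.

\subsection{Some Known Results on Long Optimal LRCs}

The known constructions have either large distance or many repair groups.

\begin{itemize}
\item Evaluation codes allow every $D<m$. They include the Tamo--Barg codes \cite{TB}, the elliptic codes of Li, Ma and Xing \cite{LMX,MX}, and the elliptic, hyperelliptic and superelliptic codes of Gao, Shi and Fang \cite{GSF}, which are our starting point. The lengths in \cite{GSF}, and in its extension by Ma, Qi and Wang \cite{MQW}, reach order $q^2$ when $\delta$ has order $q$. In all these codes the repair groups are fibres of a map to the projective line, so $m\le q+1$. The matrix-product codes of Luo, Ezerman and Ling \cite{LEL} have parameters \eqref{eq:par} whenever $\delta\ge D(r-1)$, again with $m\le q+1$.

\item Guruswami, Xing and Yuan \cite{GXY} showed that optimal codes of any fixed distance $d\ge5$ can have length super-linear in $q$, if $r$ is large enough. Later constructions use packings and sparse hypergraphs \cite{CMST,XY,KWG}. These results require $d\le r+\delta$, which in \eqref{eq:par} means $D=1$. There are further constructions in which only the information symbols have locality \cite{KWG,CS}.
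\end{itemize}

The upper bounds leave much more room. For fixed parameters with $d>2\delta$, they only bound the length by a power of $q$ \cite{GXY,CMST}. For constant $r,\delta$ and linear distance they give $n=O(q)$ \cite{GXY,GSF}.

\begin{table}[t]
\centering
\caption{Optimal $(r,\delta)$-LRCs with Parameters $[ms,(m-D)r+1,Ds]_q$}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
Groups $m$ & Range of $D$ & Conditions & Reference\\\hline
$\le q+1$ & $D<m$ & a suitable curve exists & \cite{TB,LMX,MX,GSF,MQW}\\\hline
$\le q+1$ & $D\le\delta/(r-1)$ & $s\le q$ & \cite{LEL}\\\hline
super-linear & $D=1$ & $r,\delta$ fixed & \cite{GXY,CMST,XY,KWG}\\\hline\hline
$q^{2-2/b}$ & $D\le\delta/(r-1)$ & $q=q_0^b$ odd, $r=4b-4$, $s\le q_0$ & Corollary~\ref{cor:odd}\\\hline
$q^{2-2/b}$ & $D\le\delta/(r-1)$ & $q=q_0^b$, $\log_2q_0$ odd, $b$ even, $r=6b-6$, $s\le q_0$ & Corollary~\ref{cor:even}\\\hline
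$q^E$ & $D\le q/(21E\log_2q)$ & $q$ even, $r=8ED$, $s=q$ & Theorem~\ref{thm:large}\\\hline
$\Omega(q^E)$ & $D\le\delta/(2E)$ & every large $q$, $r\ge r_0(D,E)$ & Theorem~\ref{thm:all}\\\hline
\end{tabular}
\end{table}

\subsection{Motivation and Contributions}

We know of no earlier code with parameters \eqref{eq:par}, $D\ge3$, and more than $O(q)$ groups. For $r=1$ none exists, because the code is then a repeated MDS code. One might therefore expect an MDS-type bound $m=O(q)$ as soon as the distance spans several groups. We show that this is false, even for fixed $r$, and even when the distance is close to the largest possible. Table~\ref{tab} summarizes the three constructions.

\begin{itemize}
\item \emph{Fixed locality.} Let $q=q_0^b$ be odd, with $b\ge3$, and let $r=4b-4$. For every $D\ge2$ and every $\delta$ with $D(r-1)\le\delta\le q_0-r+1$, we construct explicit optimal codes with $q^{2-2/b}$ groups (Corollary~\ref{cor:odd}). The condition $\delta\ge D(r-1)$ is the one in \cite{LEL}. The exponent does not deteriorate as $D$ grows, and $D$ may be of order $q^{1/b}$. For $b=3$, a probabilistic variant gives super-linear length for all $r\ge10$ and $\delta>3D$.

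\item \emph{Nearly maximal distance.} A code with parameters \eqref{eq:par} has $d\le\delta q$. Hence relative distance $\tau$ forces $n\le\delta q/\tau$. For even $q$ and $s=q$, we attain this bound up to a factor $O(\log q)$ for all polynomially small $\tau$ (Theorem~\ref{thm:large} and Corollary~\ref{cor:trade}). In particular, the quadratic lengths of \cite{GSF,MQW} can be raised to any power of $q$ while the distance remains $\Omega(q^2/\log q)$.

\item \emph{Arbitrary fields.} For every $D$ and $E$, there are $r$ and $\delta$ for which $\Omega(q^E)$ groups are possible over every sufficiently large field (Theorem~\ref{thm:all}).
\end{itemize}

The difficulty lies in the words supported on exactly $D$ groups. Every set of $D$ groups supports a nonzero word, and none of its $Ds$ symbols may vanish. A random choice violates this for about a fraction $1/q$ of the $\binom mD$ sets, so it has to be enforced algebraically. For fixed locality, we arrange that one coefficient of each such word is a square in an auxiliary field, and use a subspace consisting of nonsquares. For large distance, we arrange that every symbol of such a word has trace $1$.

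Several ingredients are known. The underlying block codes are quasi-MDS codes in the sense of \cite{MR}. The parity checks in Section~\ref{sec:fixed} come from codes with multiplicities \cite{RT}. The fact on squares that we use is familiar from the cliques of Paley graphs \cite{Bl}. Linear independence over a subfield is the basis of rank-metric LRCs \cite{RKSV}. Our deletion argument is of the kind used for sparse hypergraphs in \cite{XY,KWG}, and lifting a moment curve from a finite field to the integers goes back to Erd\H{o}s \cite{Roth}.

\subsection{Organization of This Paper}

Section~\ref{sec:prelim} contains three elementary lemmas, and Section~\ref{sec:frame} the general framework. Sections~\ref{sec:fixed}, \ref{sec:large} and~\ref{sec:all} give the three constructions. Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $U^*$ for the dual of a vector space $U$.

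\subsection{A Bound on the Distance}

The following is the shortening argument of \cite{GXY,GSF}, specialized to our parameters.

\begin{lemma}\label{lem:plotkin}
An $(r,\delta)$-LRC with parameters \eqref{eq:par} and $m$ disjoint repair groups of size $s$ has $d\le\delta q$.
\end{lemma}
\begin{proof}
The restriction to a group has dimension at most $r$. So the words that vanish on $m-D-1$ groups and on $r-1$ further coordinates contain a two-dimensional subcode. It is supported on at most $d+\delta$ coordinates. The average weight of its nonzero words is at most $\frac q{q+1}(d+\delta)$, and this is at least $d$.
\end{proof}

\subsection{Powers in Finite Fields}

\begin{lemma}\label{lem:powers}
Let $\eta$ be a primitive element of $K=\F_{Q^a}$, and suppose that $g=\gcd\bigl(N,\frac{Q^a-1}{Q-1}\bigr)>1$. Then $\eta\F_Q$ contains no nonzero $N$-th power of an element of $K$.
\end{lemma}
\begin{proof}
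All $N$-th powers and all elements of $\F_Q$ are $g$-th powers in $K$. The element $\eta$ is not, because $g$ divides $Q^a-1$.
\end{proof}

\subsection{Exterior Powers}

Let $V$ be a finite-dimensional vector space. Define $\partial:\ext^DV\to V\otimes\ext^{D-1}V$ by $\partial\Theta=\sum_he_h\otimes\iota_h\Theta$. Here $(e_h)$ is a basis of $V$, and $\iota_h$ is contraction with the dual form $e_h^*$. This map does not depend on the basis.

\begin{lemma}\label{lem:ext}
Let $v_1,\dots,v_D\in V$ be independent. Put $\Omega=v_1\wedge\dots\wedge v_D$ and $\omega_i=(-1)^{i-1}\bigwedge_{k\ne i}v_k$, so that $v_i\wedge\omega_i=\Omega$.
\begin{itemize}
\item[\rm(i)] $\sum_iv_i\otimes a_i\in\partial(\ext^DV)$ if and only if $(a_i)_i$ is a scalar multiple of $(\omega_i)_i$.
\item[\rm(ii)] The intersection of the spaces $v_i\wedge\ext^{D-1}V$, $i\in[D]$, is spanned by $\Omega$.
\end{itemize}
\end{lemma}
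\begin{proof}
Take a basis with $e_i=v_i$ for $i\le D$. Then (ii) is clear in the monomial basis, and $\partial\Omega=\sum_iv_i\otimes\omega_i$. If $\partial\Theta=\sum_iv_i\otimes a_i$, then $\iota_h\Theta=0$ for all $h>D$. Hence $\Theta$ is a multiple of $\Omega$, which proves (i).
\end{proof}

\section{A General Framework for Constructing Optimal $(r,\delta)$-LRCs}\label{sec:frame}

\subsection{Circuit Systems}

\begin{definition}
Let $M>D\ge2$. Consider vector spaces $U_1,\dots,U_M$ of dimension $\rho$, called \emph{blocks}, a space $W$ of dimension $D\rho-1$, and linear maps $H_i:U_i\to W$. The space of \emph{relations} on $S\subseteq[M]$ is
\[
R_S=\Bigl\{(c_i)_{i\in S}:\ c_i\in U_i,\ \sum_{i\in S}H_ic_i=0\Bigr\}.
\]
These data form a \emph{$D$-circuit system} of rank $\rho$ and size $M$ if, for every $D$-set $S$, the space $R_S$ is spanned by one vector $c^S$ whose $D$ components are all nonzero. A form $\lambda\in U_i^*$ is \emph{safe} if $\lambda(c_i^S)\ne0$ for every $D$-set $S$ containing $i$.
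\end{definition}

A circuit system remains one after extending scalars, or after discarding blocks as long as more than $D$ remain. We need two ways of saying that safe forms are plentiful.

\begin{definition}
A circuit system over $\F_q$ is \emph{anchored} at a subfield $F$ if each $U_i^*$ has a basis $\xi_1,\dots,\xi_\rho$ with the following property: for every $D$-set $S\ni i$ and a suitable scaling of $c^S$,
\[
\xi_1(c_i^S)\notin F,\qquad \xi_h(c_i^S)\in F\quad(2\le h\le\rho).
\]
The system is \emph{$\pi$-safe} if each $U_i$ carries a random form $\lambda$ that is always safe and satisfies $\Pr[\lambda(c)=0]\le\pi$ for each nonzero $c\in U_i$.
\end{definition}

\begin{lemma}\label{lem:basic}
Consider a $D$-circuit system over $\F_q$ of rank $\rho$ and size $M$.
\begin{itemize}
\item[\rm(i)] A nonzero relation has at least $D$ nonzero components. If $|S|=D+u$ with $u\ge0$, then $\dim R_S=u\rho+1$.
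\item[\rm(ii)] If the system is anchored at $F$, then every form $\xi_1+\sum_{h\ge2}y_h\xi_h$ with $y_h\in F$ is safe, and the system is $|F|^{-1}$-safe.
\item[\rm(iii)] If $q^\sigma\ge M$, there is a $D$-circuit system with blocks $U_i\oplus P$, where $\dim P=\sigma$, in which the vectors $c^S$ are unchanged. This \emph{padding} preserves anchoring, and preserves $\pi$-safety for $\pi\ge1/q$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) A relation with fewer than $D$ nonzero components lies in some $R_S$ with $|S|=D$, so it is zero. By counting dimensions, any $D$ blocks map onto $W$. This gives $\dim R_S$.

(ii) The value on $c_i^S$ lies outside $F$, so it is nonzero. Now choose the $y_h$ uniformly and independently, and let $c\ne0$. If $\xi_h(c)\ne0$ for some $h\ge2$, then, given the other coefficients, at most one value of $y_h$ makes the form vanish at $c$. Otherwise the form never vanishes at $c$.

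(iii) Take $P=\F_{q^\sigma}$ and distinct $\beta_i\in P$. Map $(c,w)\in U_i\oplus P$ to $(H_ic,w,w\beta_i,\dots,w\beta_i^{D-1})\in W\oplus P^D$. By the Vandermonde determinant, a relation on $D$ blocks has all its $w$-components zero. To preserve anchoring, append any basis of $P^*$. To preserve $\pi$-safety, add an independent uniform form on $P$.
\end{proof}

\subsection{From Circuit Systems to Optimal Codes}

Take a $D$-circuit system of rank $r$ and size $m$ over $\F_q$, and forms $\lambda_{i,1},\dots,\lambda_{i,s}\in U_i^*$ for each $i$. Define
\[
\mathcal C=\bigl\{(\lambda_{i,j}(c_i))_{i\in[m],\,j\in[s]}:\ c\in R_{[m]}\bigr\}.
\]
A \emph{zero} of a relation $c$ is a pair $(i,j)$ with $c_i\ne0$ and $\lambda_{i,j}(c_i)=0$.

\begin{lemma}\label{lem:crit}
Suppose that
\begin{itemize}
\item[\rm(C1)] all the forms are safe, and any $r$ forms on the same block are independent;
\item[\rm(C2)] for each $u\ge1$, a relation with exactly $D+u$ nonzero components has at most $us$ zeros.
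\end{itemize}
Then $\mathcal C$ is an optimal $(r,\delta)$-LRC with parameters \eqref{eq:par}.
\end{lemma}
\begin{proof}
By (C1), the forms on each block define an $[s,r,\delta]$ MDS code. So $\mathcal C$ is an $(r,\delta)$-LRC of dimension $\dim R_{[m]}=(m-D)r+1$. A relation with exactly $D$ nonzero components gives weight $Ds$, because the forms are safe. Any other nonzero relation gives weight at least $(D+u)s-us=Ds$. Thus $d=Ds$, and equality holds in \eqref{eq:singleton}.
\end{proof}

\begin{proposition}\label{prop:explicit}
Suppose that a $D$-circuit system over $\F_q$ of rank $r$ and size $M$ is anchored at $F$. If $\delta\ge D(r-1)$ and $s\le|F|$, then it yields an optimal $(r,\delta)$-LRC with parameters \eqref{eq:par} for every $D<m\le M$.
\end{proposition}
\begin{proof}
Keep $m$ blocks. On each, use the forms $\xi_1+x\xi_2+\dots+x^{r-1}\xi_r$ for $s$ distinct $x\in F$. They satisfy (C1) by Lemma~\ref{lem:basic}(ii) and the Vandermonde determinant. A relation with $D+u$ nonzero components then has at most $(D+u)(r-1)\le\delta+u(r-1)\le us$ zeros.
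\end{proof}

For smaller $\delta$ we choose the forms at random.

\begin{proposition}\label{prop:random}
For $r,\delta,D\ge2$ there is $\gamma=\gamma(r,\delta,D)>0$ with the following property. Suppose that there is a $\pi$-safe $D$-circuit system over $\F_q$ of rank $r$ and size $M$, with $\pi\le\gamma$. Then there is an optimal $(r,\delta)$-LRC with parameters \eqref{eq:par} for every
\[
D<m\le\gamma\min\{M,\pi^{-\delta/D}\}.
\]
\end{proposition}
\begin{proof}
We begin with an estimate. Let $\Lambda_1,\dots,\Lambda_z$ be stochastically independent random forms on a space $R$ of dimension $k\le z$, and let $X\subseteq R\setminus\{0\}$. Suppose that each form vanishes at each given point of $X$ with probability at most $\pi$. We claim that
\begin{equation}\label{eq:hits}
\Pr[\text{the forms have a common zero in }X]\le2^z\pi^{z-k+1}.
\end{equation}
Fix an order on $X$ and reveal the forms one at a time. Let $x_h$ be the first point of $X$ killed by $\Lambda_1,\dots,\Lambda_{h-1}$, if there is one. Call step $h$ a \emph{hit} if $\Lambda_h(x_h)=0$. Given the past, a hit has probability at most $\pi$. If there is a common zero in $X$, then every $x_h$ exists, and each step that is not a hit lowers the dimension of the common kernel. So there are at least $z-k+1$ hits. A union bound over their positions proves \eqref{eq:hits}.

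Now keep $2m$ blocks, and draw $s$ random safe forms on each, all independently. Implied constants depend only on $r,\delta,D$. Call a block \emph{bad} if some $r$ of its forms are linearly dependent. By \eqref{eq:hits} with $z=k=r$, this has probability $O(\pi)$.

Call a set $S$ of $D+u<Ds$ blocks, $u\ge1$, \emph{bad} if some relation in $R_S$ has all components nonzero and at least $us+1$ zeros. Choose the positions of $us+1$ zeros, and apply \eqref{eq:hits} with $k=ur+1$ and with $X$ the set of relations having all components nonzero. Thus $S$ is bad with probability $O(\pi^{u(\delta-1)+1})$. We have
\[
D\bigl(u(\delta-1)+1\bigr)-\delta(D+u-1)=(u-1)\bigl(D(\delta-1)-\delta\bigr)\ge0.
\]
Therefore the expected number of bad sets of size $D+u$ is
\[
O\bigl((2m)^{D+u}\pi^{(D+u-1)\delta/D}\bigr)=O\bigl(m\gamma^{D+u-1}\bigr).
\]

For small $\gamma$, some choice of forms has at most $m$ bad blocks and bad sets in total. Delete the bad blocks and one block of each bad set, and keep $m$ of the remaining blocks. Then (C1) holds, and (C2) holds when $D+u<Ds$. When $D+u\ge Ds$, (C2) follows from (C1), since $(D+u)(s-1)\le us$.
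\end{proof}

\section{Construction of Optimal $(r,\delta)$-LRCs with Fixed Locality}\label{sec:fixed}

The rank of the next circuit system does not depend on $D$. Its blocks are spaces of principal parts with poles of order $N\ge2$. The higher pole order makes the leading coefficients of $c^S$ perfect powers.

\begin{proposition}\label{prop:poles}
Let $q=q_0^b$ and $Q=q_0^f$. Let $a,N\ge2$ satisfy
\begin{equation}\label{eq:cond}
\gcd\Bigl(N,\frac{Q^a-1}{Q-1}\Bigr)>1,\qquad b>(a-1)f.
\end{equation}
For every $2\le D<Q^a$, there is an explicit $D$-circuit system over $\F_q$ of rank $\rho=Naf$ and size $Q^a$ that is anchored at $F=\F_{q_0}$.
\end{proposition}
\begin{proof}
We first work over $F$. Let $K=\F_{Q^a}$. For $\alpha\in K$ put
\[
U_\alpha=\Bigl\{\sum_{h=1}^N\frac{c_h}{(X-\alpha)^h}:\ c_h\in K\Bigr\},\qquad
W=\Bigl\{\sum_{i=1}^{ND}w_iX^{-i}:\ w_i\in K\Bigr\}\Big/F\cdot X^{-ND}.
\]
Their dimensions over $F$ are $\rho$ and $D\rho-1$. Let $H_\alpha$ expand a function in powers of $X^{-1}$, drop the terms after $X^{-ND}$, and take the class in $W$.

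Let $S\subset K$ have size $D$, and put $G(X)=\prod_{\alpha\in S}(X-\alpha)$. Partial fractions identify $\bigoplus_{\alpha\in S}U_\alpha$ with the functions $A/G^N$, where $A\in K[X]$ and $\deg A<ND$. If $A\ne0$ has leading coefficient $A_0$, the expansion begins with $A_0X^{\deg A-ND}$. Hence $A/G^N$ maps to zero in $W$ exactly when $A$ is a constant in $F$. So $R_S$ is spanned by the partial fraction decomposition $c^S$ of $1/G^N$. The leading coefficient of its component at $\alpha$ is
\begin{equation}\label{eq:power}
c_N=G'(\alpha)^{-N},
\end{equation}
a nonzero $N$-th power. In particular, we have a $D$-circuit system over $F$.

Put $t=(a-1)f$. Take $\eta$ as in Lemma~\ref{lem:powers}, and let $\psi:K\to F^t$ be an $F$-linear surjection with kernel $\eta\F_Q$. Choose a basis $\zeta_1,\dots,\zeta_\rho$ of the $F$-dual of $U_\alpha$ whose first $t$ members are the coordinates of $\psi(c_N)$. By \eqref{eq:power} and Lemma~\ref{lem:powers}, the forms $\zeta_1,\dots,\zeta_t$ never all vanish at $c^S_\alpha$.

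Now extend scalars to $\F_q$. Since $b>t$, there are $\epsilon_1,\dots,\epsilon_t\in\F_q$ such that $1,\epsilon_1,\dots,\epsilon_t$ are independent over $F$. The forms
\[
\xi_1=\epsilon_1\zeta_1+\dots+\epsilon_t\zeta_t,\qquad \xi_h=\zeta_h\quad(2\le h\le\rho)
\]
are a basis of the dual of the extended block. All the values $\zeta_h(c^S_\alpha)$ lie in $F$, and the first $t$ are not all zero. Hence $\xi_1(c^S_\alpha)\notin F$, and the system is anchored at $F$.
\end{proof}

\begin{theorem}\label{thm:fixed}
Let $q=q_0^b$ and $Q=q_0^f$, and let $a,N\ge2$ satisfy \eqref{eq:cond}. Let $r=Naf$ or $r\ge Naf+2$, and let $D\ge2$.
\begin{itemize}
\item[\rm(i)] If $D(r-1)\le\delta\le q_0-r+1$, there is an explicit optimal $(r,\delta)$-LRC with parameters \eqref{eq:par} for every $D<m\le Q^a$.
\item[\rm(ii)] For any $\delta\ge2$, let $\gamma=\gamma(r,\delta,D)$ be as in Proposition~\ref{prop:random}. If $q_0\ge1/\gamma$, there is an optimal $(r,\delta)$-LRC with parameters \eqref{eq:par} for every $D<m\le\gamma\min\{Q^a,q_0^{\delta/D}\}$.
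\end{itemize}
\end{theorem}
\begin{proof}
We have $q^2\ge Q^{2(a-1)}\ge Q^a$. So, if $r\ge Naf+2$, the system of Proposition~\ref{prop:poles} can be padded to rank $r$. It is anchored at $\F_{q_0}$, and hence $q_0^{-1}$-safe. Apply Propositions~\ref{prop:explicit} and~\ref{prop:random}.
\end{proof}

\begin{corollary}\label{cor:odd}
Let $q=q_0^b$ be odd, with $b\ge3$. Let $r=4b-4$ or $r\ge4b-2$, and let $D\ge2$.
\begin{itemize}
\item[\rm(i)] If $D(r-1)\le\delta\le q_0-r+1$, there is an explicit optimal $(r,\delta)$-LRC with parameters \eqref{eq:par} for every $D<m\le q^{2-2/b}$.
\item[\rm(ii)] For fixed $b,r,D$ and $\delta>bD$, there are optimal $(r,\delta)$-LRCs of distance $Ds$ and super-linear length $\Omega\bigl(q^{\min\{2-2/b,\ \delta/(bD)\}}\bigr)$.
\end{itemize}
\end{corollary}
\begin{proof}
Take $N=a=2$ and $f=b-1$. Then $Q+1$ is even and $Q^2=q^{2-2/b}$.
\end{proof}

\begin{corollary}\label{cor:even}
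Let $q=q_0^b$ be even, $D\ge2$, and $D(r-1)\le\delta\le q_0-r+1$. There is an explicit optimal $(r,\delta)$-LRC with parameters \eqref{eq:par} in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\log_2q_0$ is odd, $b\ge4$ is even, $r=6b-6$, and $D<m\le q^{2-2/b}$;
\item[\rm(ii)] $b=5$, $r=18$, and $D<m\le q^{6/5}$.
\end{itemize}
\end{corollary}
\begin{proof}
For (i), take $N=3$, $a=2$, $f=b-1$, so that $3\mid Q+1$. For (ii), take $N=a=3$, $f=2$, so that $3\mid Q^2+Q+1$.
\end{proof}

\begin{example}
Let $b=3$, $r=8$ and $K=\F_{q_0^4}$, with $q_0$ odd. The relations over $\F_{q_0}$ are the tuples $(c_{\alpha,1},c_{\alpha,2})_{\alpha\in K}$ for which
\[
\sum_{\alpha\in K}\bigl(c_{\alpha,1}\alpha^i+i\,c_{\alpha,2}\alpha^{i-1}\bigr)
\]
is zero for $0\le i\le2D-2$ and lies in $\F_{q_0}$ for $i=2D-1$. For $q_0=29$, $D=3$ and $\delta=21$, we obtain an optimal $(8,21)$-LRC with parameters $[19803868,\ 5658225,\ 84]$ over $\F_{24389}$. A code with $q+1$ groups of the same size has length $682920$.
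\end{example}

\section{Construction of Long Optimal $(r,\delta)$-LRCs with Nearly Maximal Distance}\label{sec:large}

In Theorem~\ref{thm:fixed}(i) the evaluation points lie in a subfield, which limits both $s$ and $D$. We now allow $r$ to grow and replace the subfield by the image of $z\mapsto z^p-z$. This makes every point of $\F_q$ available.

\subsection{A Circuit System and Its Frobenius Twist}

Let $q$ be a power of a prime $p$, with $q>p$, and let $K=\F_{q^E}$. Write $\Tr=\Tr_{K/\F_q}$, and write $c^{(p)}$ for the entrywise $p$-th power of a vector or matrix $c$. Fix an $\F_q$-linear map $\varphi:K\to\F_q$ with $\varphi(1)=1$, and an element $\epsilon\in\F_q$ whose trace to $\F_p$ is $1$.

For $\alpha\in K$, let $v_\alpha=(1,\alpha,\dots,\alpha^{D-1})^T$. With $I$ the identity matrix, put
\[
U_\alpha=K^{1\times D}\times K^{1\times D},\qquad
W=\bigl(K^{D\times D}\times K^{D\times D}\bigr)\big/\F_q\cdot(I,I),
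\]
and let $H_\alpha(c,c')$ be the class of $(v_\alpha c,\ v_\alpha^{(p)}c')$. For a column vector $y\in K^D$, define the $\F_q$-linear form
\begin{equation}\label{eq:AS}
\lambda_y(c,c')=\epsilon\,\varphi(cv_\alpha)+\Tr(c'y^{(p)})-\Tr(cy).
\end{equation}

\begin{lemma}\label{lem:twist}
For $2\le D<q^E$, this is a $D$-circuit system over $\F_q$ of rank $2ED$ and size $q^E$. Every form $\lambda_y$ is safe. For uniform $y$ and fixed $(c,c')\ne0$, we have $\Pr[\lambda_y(c,c')=0]\le p/q$.
\end{lemma}
\begin{proof}
The dimensions of $U_\alpha$ and $W$ are $2ED$ and $2ED^2-1$. Let $|S|=D$, and let $V_S$ be the invertible matrix with columns $v_\alpha$, $\alpha\in S$. Arrange the components of an element of $\bigoplus_{\alpha\in S}U_\alpha$ as the rows of two matrices $C,C'$. It is a relation exactly when $V_SC=V_S^{(p)}C'=\mu I$ for some $\mu\in\F_q$. So $R_S$ is spanned by the vector with components $(c_\alpha,c_\alpha^{(p)})$, where $c_\alpha$ is the row of $V_S^{-1}$ indexed by $\alpha$. Since $c_\alpha v_\alpha=1$, these components are nonzero, and
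\[
\lambda_y(c_\alpha,c_\alpha^{(p)})=\epsilon+z^p-z,\qquad z=\Tr(c_\alpha y).
\]
This element has trace $1$ over $\F_p$. Hence $\lambda_y$ is safe.

Now fix $(c,c')\ne0$. Choose $y_0$ such that $A=\Tr(c'y_0^{(p)})$ and $B=\Tr(cy_0)$ are not both zero. The additive map $y\mapsto\Tr(c'y^{(p)})-\Tr(cy)$ sends $xy_0$ to $Ax^p-Bx$ for $x\in\F_q$. So its image has at least $q/p$ elements, and each value has probability at most $p/q$.
\end{proof}

\subsection{The Codes}

\begin{theorem}\label{thm:large}
Let $q$ be a power of $2$. Let $E\ge1$, $D\ge2$ and $4\le s\le q$ be integers with
\begin{equation}\label{eq:range}
42\,ED\log_2q\le s\log_2(4q/s).
\end{equation}
Put $r=8ED$ and $\delta=s-r+1$. Then there is an optimal $(r,\delta)$-LRC with parameters \eqref{eq:par} for every $D<m\le q^E$.
\end{theorem}
\begin{proof}
Condition \eqref{eq:range} implies $s\ge42ED$. Hence $\delta\ge2$ and $q\ge128$. Put $\rho=2ED$, so that $r=4\rho$. Take $m$ blocks of the system in Lemma~\ref{lem:twist}, and pad it by a space $P$ of dimension $3\rho$. Fix $s$ distinct points of $\F_q$.

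\emph{The forms on one block.} Choose a uniform vector $y(X)\in K[X]^D$ with entries of degree less than $r/2$. Independently, choose a uniform linear map $\Psi$ from $P$ to the space $\F_q[X]_{<r}$ of polynomials of degree less than $r$. Define an $\F_q$-linear map $\Lambda:U_\alpha\oplus P\to\F_q[X]_{<r}$ by
\[
\Lambda(c,c',w)=\epsilon\,\varphi(cv_\alpha)+\Tr\bigl(c'y(X)^{(2)}\bigr)-\Tr\bigl(c\,y(X)\bigr)+\Psi(w).
\]
Here $y(X)^{(2)}$ is the entrywise square, and $\Tr$ acts on coefficients. Our $s$ forms are $\Lambda$ followed by evaluation at the chosen points. On $U_\alpha$, the form at $x$ equals $\lambda_{y(x)}$. So all the forms are safe.

At any $z\le r/2$ distinct points, the vectors $y(x)$ are independent and uniform. The same holds for the values of $\Psi(w)$ when $w\ne0$. By Lemma~\ref{lem:twist}, for a fixed nonzero $v\in U_\alpha\oplus P$,
\begin{equation}\label{eq:zwise}
\Pr[\Lambda(v)\text{ vanishes at }z\text{ given points}]\le(2/q)^z\qquad(z\le r/2).
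\end{equation}

By \eqref{eq:zwise}, $\Lambda$ kills a nonzero vector with $w=0$ with probability at most $q^\rho(2/q)^{2\rho}\le1/4$. A given vector with $w\ne0$ is killed with probability $q^{-r}$, and there are at most $2q^{r-1}$ such vectors up to scalars. So $\Lambda$ is bijective with probability at least $1/2$. We condition on this event. The forms then define a Reed--Solomon code, so (C1) holds.

\emph{The zeros in one block.} Fix $v\ne0$, and let $Z$ be the number of our forms that vanish at $v$. Then $Z\le r-1$. The conditioning at most doubles probabilities, so \eqref{eq:zwise} gives
\[
\Pr[Z\ge z]\le2\binom sz\Bigl(\frac2q\Bigr)^z\le\frac2{z!}\Bigl(\frac{2s}q\Bigr)^z\qquad(z\le r/2).
\]
Put $\Gamma=\sqrt{4q/s}$. Grouping the values $Z\in\{2z-1,2z\}$, we obtain
\begin{equation}\label{eq:mgf}
\mathbb E[\Gamma^Z]\le1+\sum_{z=1}^{r/2}\Gamma^{2z}\Pr[Z\ge z]\le1+2\sum_{z\ge1}\frac{8^z}{z!}<2^{13}.
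\end{equation}

\emph{Condition \textup{(C2)}.} Make these choices independently for the $m$ blocks. There are at most $m^{D+u}q^{ur+1}$ relations with exactly $D+u$ nonzero components. By \eqref{eq:mgf} and Markov's inequality, each has more than $us$ zeros with probability at most $2^{13(D+u)}\Gamma^{-us}$. Condition \eqref{eq:range} says that $\Gamma^{-s}\le q^{-21ED}$. Also $D+u\le2Du$ and $2^{26}\le q^4$. Therefore (C2) fails with probability at most
\[
\sum_{u\ge1}q^{2EDu}\cdot q^{9EDu}\cdot q^{4Du}\cdot q^{-21EDu}\le\sum_{u\ge1}q^{-6EDu}<1.
\]
Lemma~\ref{lem:crit} completes the proof.
\end{proof}

\begin{corollary}\label{cor:trade}
Fix $E\ge2$, and let $q$ be a sufficiently large power of $2$. There are $r=O(q/\log q)$ and $\delta=q-r+1$ with the following properties.
\begin{itemize}
\item[\rm(i)] There is an optimal $(r,\delta)$-LRC of length $q^{E+1}$ and distance $\Omega(q^2/\log q)$.
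\item[\rm(ii)] Let $q^{1-E}\le\tau\le1/2$. Let $n(\tau)$ be the largest length of an $(r,\delta)$-LRC with parameters of the form \eqref{eq:par}, disjoint groups of size $s$, and relative distance at least $\tau$. Then
\[
\Omega\Bigl(\frac{\delta q}{\tau\log q}\Bigr)\le n(\tau)\le\frac{\delta q}{\tau}.
\]
\end{itemize}
The implied constants depend only on $E$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:large} with $s=q$ and $D=\lfloor q/(21E\log_2q)\rfloor$. Take $m=q^E$ for (i) and $m=\lfloor D/\tau\rfloor$ for (ii). The upper bound is Lemma~\ref{lem:plotkin}.
\end{proof}

\section{Construction of Long Optimal $(r,\delta)$-LRCs over Arbitrary Finite Fields}\label{sec:all}

A prime field has no proper subfield, and its Frobenius map is trivial. There we construct relations whose coordinates are small integers, and prove nonvanishing with a sum of squares.

\begin{proposition}\label{prop:prime}
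Fix integers $D\ge2$ and $E\ge1$. There is $\rho=\rho(D,E)$ such that, for every sufficiently large prime $p$, there is a $p^{-1/2}$-safe $D$-circuit system over $\F_p$ of rank $\rho$ and size at least $p^E$.
\end{proposition}
\begin{proof}
Implied constants depend only on $D$ and $E$.

\emph{Small integer vectors.} Choose a prime $\ell$ with $p^{1/(20D)}\le\ell\le p^{1/(10D)}$. Put $f=20DE$, $L=fD$ and $M=\ell^f$, so that $p^E\le M\le p^{2E}$. For $\alpha\in\F_{\ell^f}$, write $(1,\alpha,\dots,\alpha^{D-1})$ in coordinates over $\F_\ell$, and lift it to $v_\alpha\in\{0,\dots,\ell-1\}^L$. Any $D$ of these vectors are independent modulo $\ell$.

For an ordered $D$-set $S$, form the wedge products $\Omega_S$ and $\omega_\alpha$ ($\alpha\in S$) of Lemma~\ref{lem:ext} over the integers. Their coordinates are $O(p^{1/10})$, and $\Omega_S\ne0$. With the standard inner product,
\begin{equation}\label{eq:nu}
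0<\nu_S:=\langle\Omega_S,\Omega_S\rangle=O(p^{1/5}).
\end{equation}
In particular, any $D$ of the vectors are also independent modulo $p$.

\emph{A unique relation.} Put $\kappa=2ED+1$, $K=\F_{p^\kappa}$ and $V=K^L$. Define
\[
U_\alpha=\ext^{D-1}V\otimes\bigl(v_\alpha\wedge\ext^{D-1}V\bigr),\qquad
Y=\Bigl(\bigl(V\otimes\ext^{D-1}V\bigr)\big/\partial(\ext^DV)\Bigr)\otimes\ext^DV.
\]
The $K$-dimension of $U_\alpha$ is $t=\binom L{D-1}\binom{L-1}{D-1}$. Let $G_\alpha:U_\alpha\to Y$ send $a\otimes\Theta$ to the class of $v_\alpha\otimes a\otimes\Theta$.

Let $|S|=D$. By Lemma~\ref{lem:ext}(i), $\sum_{\alpha\in S}G_\alpha c_\alpha=0$ exactly when $c_\alpha=\omega_\alpha\otimes\Theta$ for a common $\Theta\in\ext^DV$. By Lemma~\ref{lem:ext}(ii), these vectors lie in their blocks exactly when $\Theta\in K\Omega_S$. So the kernel is spanned over $K$ by
\[
c^S=(\omega_\alpha\otimes\Omega_S)_{\alpha\in S},
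\]
and $\sum_{\alpha\in S}G_\alpha U_\alpha$ has dimension $Dt-1$.

A random $K$-linear map $Y\to K^{Dt-1}$ fails to be injective on a given subspace of this dimension with probability at most $Dt/|K|$. There are at most $p^{2ED}$ sets $S$. So for $p>Dt$, some map $\Phi$ is injective on all of these subspaces.

\emph{The circuit system.} Define the $K$-linear form $\chi_\alpha(a\otimes\Theta)=\langle v_\alpha\wedge a,\Theta\rangle$ on $U_\alpha$. Then $\chi_\alpha(c^S_\alpha)=\nu_S$. Regard $U_\alpha$ as an $\F_p$-space of dimension $\rho=\kappa t$, and put
\[
W=K^{Dt-1}\oplus K/\F_p,\qquad H_\alpha(c)=\bigl(\Phi G_\alpha c,\ \chi_\alpha(c)+\F_p\bigr).
\]
Then $\dim_{\F_p}W=D\rho-1$. The relations on $S$ are the vectors $\mu c^S$ with $\mu\in K$ and $\mu D\nu_S\in\F_p$. By \eqref{eq:nu}, this means $\mu\in\F_p$. So we have a $D$-circuit system over $\F_p$.

\emph{Safe forms.} Fix an $\F_p$-basis of $K$ whose first element is $1$, and let $\varphi$ be the first coordinate. This basis and the monomial bases give $O(1)$ coordinates $\zeta_h$ over $\F_p$ on $\ext^{D-1}V\otimes\ext^DV$. Put $B=\lceil p^{1/4}\rceil$ and
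\[
\lambda=\varphi\circ\chi_\alpha+B\sum_hy_h\zeta_h,
\]
where the $y_h$ are independent and uniform in $\{0,\dots,\lceil\sqrt p\,\rceil-1\}$.

The value $\lambda(c^S_\alpha)$ is the residue of an integer $\nu_S+Bz$, where $z$ is an integer with $|z|=O(p^{7/10})$. This integer is nonzero, because $0<\nu_S<B$. Its absolute value is $O(p^{19/20})$, which is less than $p$. So $\lambda$ is always safe. Finally, a nonzero $c\in U_\alpha$ has $\zeta_h(c)\ne0$ for some $h$. Given the other coefficients, at most one value of $y_h$ gives $\lambda(c)=0$.
\end{proof}

\begin{theorem}\label{thm:all}
For all integers $D\ge2$ and $E\ge1$, there is $r_0(D,E)$ with the following property. Fix $r\ge r_0(D,E)$ and $\delta\ge2DE$. Then for every sufficiently large prime power $q$, there is an optimal $(r,\delta)$-LRC over $\F_q$ of distance $Ds$ and length $\Omega(q^E)$.
\end{theorem}
\begin{proof}
If $q$ is prime, use Proposition~\ref{prop:prime}. Otherwise use Lemma~\ref{lem:twist}, noting that $p/q\le q^{-1/2}$. In both cases we obtain a $q^{-1/2}$-safe system of size $q^E$, whose rank is bounded in terms of $D$ and $E$. Let $r_0$ exceed this bound by $E$, and pad the system to rank $r$. Since $q^{\delta/(2D)}\ge q^E$, Proposition~\ref{prop:random} gives $m=\lfloor\gamma q^E\rfloor$ groups.
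\end{proof}

\section{Concluding Remarks}\label{sec:end}

The number of repair groups of an optimal $(r,\delta)$-LRC can be super-linear in $q$ when the distance is an arbitrarily large multiple of the group size. This holds with fixed locality. With growing locality, it holds at distances within a logarithmic factor of the maximum. Our results do not settle the following questions.

\begin{itemize}
\item All our constructions need $\delta$ to grow at least linearly with $D$. They say nothing about ordinary $r$-LRCs, where $\delta=2$. For fixed $r$ and $\delta$, is the length $O(q)$ once $D$ is large enough?
\item Corollary~\ref{cor:trade} gives more than $q+1$ groups only when $\tau=O(1/\log q)$. Removing the logarithm would give many more than $q+1$ groups at a small constant relative distance.
\item We treat only $k\equiv1\pmod r$, and our construction with fixed locality needs a subfield of bounded index. Can either restriction be removed?
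\end{itemize}

\end{document}
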